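\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\term}{\emph}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\cA}{\mathcal A}
\newcommand{\spinh}{spin\textsuperscript{$h$}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorem~\ref{main}}
\newtheorem*{introB}{Theorem~\ref{classification}}
\newtheorem*{introC}{Corollary~\ref{spinh_cor}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
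\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The Immersion Conjecture for Noncompact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen proved that every compact smooth $n$-manifold immerses in $\R^{2n-\alpha(n)}$, where $\alpha(n)$ counts the ones in the binary expansion of $n$. We remove the compactness hypothesis: every smooth $n$-manifold, $n\ge 2$, immerses properly in $\R^{2n-\alpha(n)}$. A manifold can fail to immerse even though all of its compact subsets do, and we determine exactly the dimensions and codimensions in which this happens. The main tool is the twisted Euler class of the normal bundle. We show that in the relevant range it controls the passage from compact subsets to the whole manifold, and that Cohen's immersions can be chosen to make it torsion. As an application, every orientable manifold of dimension at most $7$ is \spinh, which settles the cases left open by Albanese and Milivojevi\'c.
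\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C_0\subset\RP^4$ be a projective line. Although $\RP^4$ does not immerse in $\R^6$, the complement of $C_0$ does, because it deformation retracts onto a surface. Now choose a circle $C_1$ which runs three times around a tubular neighborhood of $C_0$. As $\pi_1(\RP^4)\cong\Z/2$, the two circles are isotopic, so the complement of $C_1$ also immerses in $\R^6$. Repeating this, we obtain nested tubular neighborhoods which close down on a solenoid $Z$, and an open manifold
\begin{equation}\label{first_example}
    M\coloneqq\RP^4\setminus Z.
\end{equation}
Each compact subset of $M$ misses one of the circles, and so has a neighborhood which immerses in $\R^6$. However, $M$ itself does not immerse in $\R^6$. The obstruction is a twisted integral cohomology class which vanishes on all compact subsets without being zero, i.e.\ a \term{phantom} class.

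Thus an immersion theorem for compact manifolds need not carry over to noncompact ones. This paper is concerned with the best known such theorem. Whitney~\cite{Whi44} showed that for $n\ge 2$, every $n$-manifold immerses in $\R^{2n-1}$. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. Massey~\cite{Mas60} showed that the normal Stiefel-Whitney classes of a closed $n$-manifold vanish above degree $n-\alpha(n)$, which led to the \term{immersion conjecture} that $\R^{2n-\alpha(n)}$ always suffices. Cohen~\cite{Coh85} proved the conjecture for compact manifolds, completing a program of Brown-Peterson~\cite{BP64,BP79}.

To the best of our knowledge, the noncompact case has remained open, with Whitney's bound the best available in general. The difficulty has come up in practice. Albanese-Milivojevi\'c~\cite{AM21} used Cohen's theorem to put \spinh{} structures on orientable manifolds of dimension at most $7$, and later pointed out~\cite{AM23} that this argument needs compactness. For noncompact $6$- and $7$-manifolds they recovered the conclusion under an additional hypothesis on the torsion in $H^5(M;\Z)$. A similar issue arises for spin\textsuperscript{$c$} structures on noncompact $4$-manifolds, where it was resolved by Teichner-Vogt~\cite{TV}.

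Our first result is the immersion conjecture without the compactness hypothesis.

\begin{introA}
For $n\ge 2$, every smooth $n$-manifold admits a proper immersion in $\R^{2n-\alpha(n)}$.
\end{introA}

The bound is optimal, even among connected noncompact manifolds (Remark~\ref{sharp}). Our second result describes the extent of the phenomenon in~\eqref{first_example}. Call an $n$-manifold \term{compactly immersible in codimension $k$} if each of its compact subsets has a neighborhood which immerses in $\R^{n+k}$.

\begin{introB}
Fix $n\ge 2$ and $k\ge 1$. The following are equivalent.
\begin{enumerate}
    \item Every $n$-manifold which is compactly immersible in codimension $k$ immerses in $\R^{n+k}$.
    \item Either $k$ is odd and $n\le 2k+2$, or $k$ is even and $k\ge n-\alpha(n)$.
\end{enumerate}
\end{introB}

In particular, in \emph{every} positive even codimension below Cohen's there are phantom obstructions to immersing. So when $n-\alpha(n)$ is even, we cannot hope to prove Theorem~\ref{main} by a general patching argument, and must use something special about this codimension. The proof has two steps.
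\begin{enumerate}
    \item In \S\ref{patching}, we show that in a range of dimensions, immersions of compact subsets can be assembled into a global immersion as soon as their rational normal Euler classes are restrictions of a single class (Theorem~\ref{criterion}). The method is the familiar one of taking an inverse limit of finite sets, as in Sullivan~\cite[\S 3]{Sul74} and the theory of phantom maps~\cite{McG95}.
    \item In \S\ref{universal}, we show that when $n-\alpha(n)$ is even, every closed $n$-manifold has an immersion in $\R^{2n-\alpha(n)}$ whose normal Euler class is torsion (Proposition~\ref{torsion}). So in the first step we may take the class to be $0$.
\end{enumerate}
We do not give a new proof of the compact case. The second step relies on Cohen's theorem in the universal form in which he proved it, which we recall in Theorem~\ref{BPC}.

In \S\ref{examples}, we construct the examples needed for Theorem~\ref{classification}. Each is obtained by locating an obstruction to immersing a closed manifold on a torus, then deleting a solenoid which winds around that torus. Finally, in \S\ref{application}, we return to \spinh{} structures.

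\begin{introC}
Every orientable manifold of dimension at most $7$, compact or not, admits a \spinh{} structure.
\end{introC}

It would be interesting to have an analogue of Theorem~\ref{classification} for oriented manifolds. Our examples in even codimension are built from real projective spaces, and we do not know the correct threshold in the oriented setting.

\section{Immersions and Euler classes}\label{background}

This section collects the standard facts that we need. Manifolds are smooth, Hausdorff, and second countable, and have no boundary unless we say so.\footnote{A manifold with boundary is a closed subset of the manifold obtained by attaching an open collar, so Theorem~\ref{main} holds for manifolds with boundary as well.}

\subsection{Lifts of the stable normal bundle}
For $k\ge 1$, model the stabilization map $B\Or(k)\to B\Or$ by a fibration, and let $F_k\coloneqq\Or/\Or(k)$ be its fiber.

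\begin{definition}
Let $\nu\colon X\to B\Or$ be a map. A \term{rank-$k$ lift} of $\nu$ over $K\subset X$ is a lift of $\nu|_K$ to $B\Or(k)$. Homotopies of lifts are always taken through lifts.
\end{definition}

Let $\nu_M\colon M\to B\Or$ classify the stable normal bundle of a manifold $M$.

\begin{theorem}[{Hirsch~\cite{Hir59}; see also~\cite{EM02}}]\label{hirsch}
Let $k\ge1$. An $n$-manifold $M$ immerses in $\R^{n+k}$ if and only if $\nu_M$ has a rank-$k$ lift. In that case, every continuous map $M\to\R^{n+k}$ is within distance $1$ of an immersion.
\end{theorem}

Every manifold has a proper map to $\R$, and a map at bounded distance from a proper map is proper. Hence in positive codimension, a manifold which immerses also immerses properly.

\begin{lemma}\label{fiber}
The space $F_k$ is $(k-1)$-connected and has finitely generated homotopy groups.
\begin{enumerate}
    \item If $k$ is odd, $\pi_j(F_k)$ is finite for $j\le 2k$.
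    \item If $k$ is even, $\pi_j(F_k)$ is finite for $j\le 2k-2$, $j\ne k$. The group $\pi_k(F_k)$ is infinite cyclic, and a generator maps to the class of $TS^k$ in $\pi_k(B\Or(k))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The connectivity and the description of $\pi_k(F_k)$ are in~\cite[\S\S 23, 25]{Ste51}. For the rest, use the long exact sequence of $\SO(k)\to\SO\to F_k$. If $k$ is odd, $\pi_*(\SO(k))\otimes\Q\to\pi_*(\SO)\otimes\Q$ is injective, and is onto in degrees less than $2k+1$. If $k$ is even, its kernel is one-dimensional and lies in degree $k-1$, and it is onto in degrees less than $2k-1$.
\end{proof}

\subsection{Twisted Euler classes}
Let $\Z_w$ be the local system on $B\Or$ determined by $w_1$, and let $\Q_w\coloneqq\Z_w\otimes\Q$. We use the same notation for their pullbacks. The pullback of $\Z_w$ by $\nu_M$ is isomorphic to the orientation system of $M$. The sequence $0\to\Z_w\xrightarrow{2}\Z_w\to\Z/2\to0$ has a Bockstein
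\begin{equation}\label{bockstein}
    \beta\colon H^j(X;\Z/2)\longrightarrow H^{j+1}(X;\Z_w),\qquad \beta(y)\bmod 2=(\Sq^1+w_1)y.
\end{equation}

A rank-$k$ lift $s$ of $\nu$ defines a vector bundle, hence an \term{Euler class} $e(s)\in H^k(X;\Z_w)$, whose mod $2$ reduction is $w_k(\nu)$. We write $e_\Q(s)$ for its image in $H^k(X;\Q_w)$.

\begin{example}\label{Wclass}
Let $k$ be even and $W_{k+1}(\nu)\coloneqq\beta(w_k(\nu))$. If $\nu$ has a rank-$k$ lift, then $w_k(\nu)$ is the reduction of an Euler class, so $W_{k+1}(\nu)=0$. By~\eqref{bockstein} and the Wu formula, $W_{k+1}(\nu)\bmod 2=w_{k+1}(\nu)$.
\end{example}

Two rank-$k$ lifts $s,s'$ over a CW complex $K$ are homotopic over the $(k-1)$-skeleton. They have a \term{primary difference} $\delta(s,s')\in H^k(K;\pi_k(F_k))$, with local coefficients, which is additive and vanishes exactly when they are homotopic over the $k$-skeleton~\cite[\S 36]{Ste51}.

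\begin{lemma}\label{difference}
If $k$ is even, there is an isomorphism of local systems $\pi_k(F_k)\cong\Z_w$ under which $e(s)-e(s')=2\delta(s,s')$.
\end{lemma}
\begin{proof}
Evaluating the universal Euler class on spheres in the fibers gives a map of local systems $\pi_k(F_k)\to\Z_w$. Since $\chi(S^k)=2$, Lemma~\ref{fiber} shows that this map is twice an isomorphism. Deform $s'$ to agree with $s$ over the $(k-1)$-skeleton. Over each $k$-cell, the two lifts together define a sphere in the fiber. These spheres form a cocycle representing $\delta(s,s')$, and their Euler numbers form a cocycle representing $e(s)-e(s')$.
\end{proof}

\section{Patching lifts with prescribed Euler class}\label{patching}

In this section, we show that in a range of dimensions, the only difficulty in passing from compact subsets to the whole manifold lies in choosing the Euler classes compatibly.

\begin{lemma}\label{finite}
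Let $K$ be a finite CW complex with a map $\nu\colon K\to B\Or$.
\begin{enumerate}
    \item If $k$ is odd and $\dim K\le 2k$, there are finitely many homotopy classes of rank-$k$ lifts of $\nu$.
    \item If $k$ is even and $\dim K\le 2k-2$, then for each $e\in H^k(K;\Q_w)$ there are finitely many homotopy classes of rank-$k$ lifts $s$ with $e_\Q(s)=e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the set of lifts in question, which we may assume is nonempty. We show by induction on $j\le\dim K$ that their restrictions to the $j$-skeleton $K^{(j)}$ fall into finitely many homotopy classes. For $j<k$ there is only one class.

Suppose that $j\ge k$ and $\pi_j(F_k)$ is finite. Choose a representative for each of the finitely many classes which occur over $K^{(j-1)}$. By the homotopy extension property, each $s\in\mathcal S$ can be deformed to agree with one of these representatives over $K^{(j-1)}$. Up to homotopy relative to the boundary, a lift has at most $|\pi_j(F_k)|$ extensions over a given $j$-cell. There are finitely many $j$-cells, so this completes the step.

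By Lemma~\ref{fiber}, the only other case is that $k$ is even and $j=k$. Fix $s_0\in\mathcal S$. For $s\in\mathcal S$, Lemma~\ref{difference} shows that $\delta(s,s_0)$ vanishes rationally. It therefore lies in the torsion subgroup of the finitely generated group $H^k(K;\Z_w)$, which is finite. This class determines the homotopy class of $s$ over $K^{(k)}$.
\end{proof}

\begin{proposition}\label{complexes}
Let $X$ be a countable CW complex of dimension at most $d$ with a map $\nu\colon X\to B\Or$.
\begin{enumerate}
    \item Suppose $k$ is odd and $d\le 2k+1$. If $\nu$ has a rank-$k$ lift over every finite subcomplex, then it has one over $X$.
    \item Suppose $k$ is even and $d\le 2k-1$, and let $e\in H^k(X;\Q_w)$. If $\nu$ has a rank-$k$ lift $s$ with $e_\Q(s)=e|_K$ over every finite subcomplex $K$, then it has a rank-$k$ lift over $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
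Write $X$ as the union of finite subcomplexes $X_1\subset X_2\subset\dotsb$. Call a lift over $X_i$ \term{admissible} if either $k$ is odd or its rational Euler class is $e|_{X_i}$. Let $S_i$ be the set of homotopy classes of lifts over $X_i^{(d-1)}$ which are restrictions of admissible lifts over $X_i$. This set is nonempty by hypothesis, and is finite by Lemma~\ref{finite} applied to $X_i^{(d-1)}$. Restriction gives maps $S_{i+1}\to S_i$, and an inverse sequence of nonempty finite sets has nonempty limit. Choose an element $(\sigma_i)$ of the limit.

Using the homotopy extension property, we inductively choose representatives $s_i$ of $\sigma_i$ such that $s_{i+1}$ extends $s_i$. Their union is a lift $s$ over $X^{(d-1)}$. Each $d$-cell of $X$ lies in some $X_i$, and $s_i$ is homotopic to a lift which extends over $X_i$. Hence $s$ extends over that cell. We can choose these extensions independently for different cells, so $s$ extends over $X$.
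\end{proof}

By a \term{compact domain} in an $n$-manifold, we mean a compact $n$-dimensional submanifold with boundary. Every compact subset is contained in one.

\begin{theorem}\label{criterion}
Let $M$ be a connected, noncompact $n$-manifold, and let $k\ge1$.
\begin{enumerate}
    \item Suppose $k$ is odd and $n\le 2k+2$. Then $M$ immerses in $\R^{n+k}$ if and only if it is compactly immersible in codimension $k$.
    \item Suppose $k$ is even and $n\le 2k$. Then $M$ immerses in $\R^{n+k}$ if and only if there is a class $e\in H^k(M;\Q_w)$ such that over each compact domain $D\subset M$, the map $\nu_M$ has a rank-$k$ lift with rational Euler class $e|_D$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary, since we can restrict a global immersion. Conversely, $M$ is homotopy equivalent to a countable CW complex $X$ of dimension at most $n-1$~\cite{Whi61}. A homotopy equivalence $X\to M$ carries each finite subcomplex into a compact domain. So we can apply Proposition~\ref{complexes} with $d=n-1$, followed by Theorem~\ref{hirsch}.
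\end{proof}

\section{The Euler class of the universal immersion}\label{universal}

Throughout this section $n\ge 2$ and $k\coloneqq n-\alpha(n)$. Our goal is to verify the hypothesis of Theorem~\ref{criterion}(2) with $e=0$.

\subsection{The Brown-Peterson space}
Let $I_n\subset H^*(B\Or;\Z/2)$ be the ideal of classes which vanish on the stable normal bundle of every closed $n$-manifold. We need two results from the literature. The first is the form in which the compact case was proved.

\begin{theorem}[{Brown-Peterson~\cite{BP79}, Cohen~\cite{Coh85}}]\label{BPC}
There is a space $B\Or/I_n$ and a map $\rho\colon B\Or/I_n\to B\Or$ with the following properties.
\begin{enumerate}
    \item On mod $2$ cohomology, $\rho^*$ is surjective with kernel $I_n$.
    \item For every closed $n$-manifold $N$, the map $\nu_N$ factors through $\rho$ up to homotopy.
    \item The map $\rho$ has a rank-$k$ lift $\rho_n\colon B\Or/I_n\to B\Or(k)$.
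\end{enumerate}
\end{theorem}
Parts (1) and (2) are due to Brown-Peterson, and (3) is Cohen's main theorem.

The second result describes the ideal. Let $\cA$ be the mod $2$ Steenrod algebra, with conjugation $\chi$, and let
\begin{equation}
    M(\ell)\coloneqq\cA/\cA\{\chi(\Sq^i):i>\ell\}
\end{equation}
be the $\ell^{\mathrm{th}}$ Brown-Gitler module. It has a basis consisting of the classes $\chi(\Sq^I)$, where $I=(i_1,\dotsc,i_r)$ is an admissible sequence with $i_1\le\ell$, or is empty~\cite{BG73}. Let $U\in H^0(M\Or;\Z/2)$ be the Thom class.

\begin{theorem}[{Brown-Peterson~\cite{BP64,BP79}}]\label{BP64}
The subspace $I_nU\subset H^*(M\Or;\Z/2)$ is an $\cA$-submodule, and there is an isomorphism of $\cA$-modules
\begin{equation}\label{splitting}
    H^*(M\Or;\Z/2)/I_nU\cong\bigoplus_{|\omega|\le n}\Sigma^{|\omega|}M\bigl(\lfloor(n-|\omega|)/2\rfloor\bigr),
\end{equation}
where $\omega$ ranges over a homogeneous basis of the unoriented bordism ring.
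\end{theorem}

\subsection{Immersions with torsion Euler class}

\begin{lemma}\label{acyclic}
The differential $\Sq^1+w_1$ on $H^*(B\Or/I_n;\Z/2)$ has no homology in degrees at most $n-2$.
\end{lemma}
\begin{proof}
Since $\Sq^1(yU)=(\Sq^1y+w_1y)U$, we must compute the $\Sq^1$-homology of~\eqref{splitting}. In $M(\ell)$ we have $\Sq^1\chi(\Sq^I)=\chi(\Sq^I\Sq^1)$. This is zero if $I$ ends in $1$, and otherwise it is $\chi(\Sq^{(I,1)})$, where $(I,1)$ is again admissible. If $\ell\ge1$, the assignment $I\mapsto(I,1)$ is a bijection from the basis sequences which do not end in $1$ to those which do. So $M(\ell)$ has no $\Sq^1$-homology. The remaining summands of~\eqref{splitting} are copies of $M(0)=\Z/2$ in degrees $n-1$ and $n$.
\end{proof}

\begin{proposition}\label{torsion}
Suppose $k=n-\alpha(n)$ is even. For every closed $n$-manifold $N$, the map $\nu_N$ has a rank-$k$ lift whose Euler class is torsion.
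\end{proposition}
\begin{proof}
If $\alpha(n)=1$, then $n$ is a power of $2$ and $k=n-1$ is odd. Thus $\alpha(n)\ge 2$, so $k\le n-2$ and Lemma~\ref{acyclic} applies in degree $k$.

Let $H\coloneqq H^k(B\Or/I_n;\Z_w)$ and $x\in H$. The mod $2$ reduction of $x$ is killed by $\beta$, and hence by $\Sq^1+w_1$. By Lemma~\ref{acyclic} and~\eqref{bockstein}, it is therefore also the reduction of $\beta(y)$ for some $y$. This means that $x=\beta(y)+2x'$ with $x'\in H$. As $2\beta(y)=0$, we get $2x=4x'$. We have shown that $2H=4H$, and therefore
\begin{equation}\label{divisible}
    2H=2^jH\qquad\text{for all }j\ge1.
\end{equation}

By Theorem~\ref{BPC}, there is a map $f\colon N\to B\Or/I_n$ with $\rho f\simeq\nu_N$. The composite $\rho_nf$ is homotopic to a rank-$k$ lift $s$ of $\nu_N$, and $e(s)$ is identified with $f^*e(\rho_n)$. By~\eqref{divisible}, $2e(s)$ is divisible by every power of $2$. Since $H^k(N;\Z_w)$ is finitely generated, $e(s)$ is torsion.
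\end{proof}

\begin{theorem}\label{main}
For $n\ge 2$, every smooth $n$-manifold admits a proper immersion in $\R^{2n-\alpha(n)}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{hirsch} and the observation following it, it is enough to find a rank-$k$ lift of the stable normal bundle over each component. For closed components this follows from Theorem~\ref{BPC}. So let $M$ be connected and noncompact.

A compact domain $D\subset M$ is contained in its double $N$, which is a closed $n$-manifold, and $\nu_N|_D\simeq\nu_M|_D$. Hence $\nu_M$ has a rank-$k$ lift over $D$. If $k$ is even, Proposition~\ref{torsion} lets us choose this lift with rational Euler class $0$.

It remains to check the dimension hypotheses of Theorem~\ref{criterion}. If $k$ is odd, we need $2\alpha(n)\le n+2$, which always holds. If $k$ is even, we need $2\alpha(n)\le n$. For $n\ge2$ this fails only at $n=3$, where $k=1$ is odd. Thus Theorem~\ref{criterion} applies, with $e=0$ in the even case.
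\end{proof}

\begin{remark}\label{sharp}
Let $x$ generate $H^1(\RP^{2^t};\Z/2)$. The total normal Stiefel-Whitney class of $\RP^{2^t}$ is
\begin{equation}\label{normal_RP}
    (1+x)^{-2^t-1}=1+x+\dotsb+x^{2^t-1}.
\end{equation}
So if $n=2^{t_1}+\dotsb+2^{t_{\alpha(n)}}$ is the binary expansion of $n$, the stable normal bundle of $\prod_j\RP^{2^{t_j}}$ has $w_{n-\alpha(n)}\ne0$. This class has degree less than $n$, so it stays nonzero when we delete a point. The result is a connected noncompact $n$-manifold which does not immerse in $\R^{2n-\alpha(n)-1}$.
\end{remark}

\section{Examples of phantom obstructions}\label{examples}

We now show that in every codimension not covered by Theorems~\ref{criterion}(1) and~\ref{main}, there are compactly immersible manifolds which do not immerse.

\subsection{Deleting a solenoid}
Let $N$ be a closed $n$-manifold. Deleting a submanifold from $N$ kills the cohomology class dual to it. The next lemma says that deleting a solenoid kills nothing in that degree.

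\begin{lemma}\label{solenoid}
Let $A_0\supset A_1\supset\dotsb$ be compact domains in $N$, possibly with corners, and let $M\coloneqq N\setminus\bigcap_iA_i$. Suppose that $H_q(A_i;\Z)\cong\Z$ for all $i$, and that each map $H_q(A_{i+1};\Z)\to H_q(A_i;\Z)$ is multiplication by $\pm d$, where $d\ge2$. Then the restriction map
\begin{equation}
    H^{n-q}(N;\Z_w)\longrightarrow H^{n-q}(M;\Z_w)
\end{equation}
is injective.
\end{lemma}
\begin{proof}
A class $x$ in the kernel comes from some $y\in H^{n-q}(N,M;\Z_w)$. Let $y_i$ be the image of $y$ in
\begin{equation}
    H^{n-q}(N,N\setminus A_i;\Z_w)\cong H_q(A_i;\Z).
\end{equation}
These duality isomorphisms are compatible with the inclusions $A_{i+1}\subset A_i$, and $y_{i+1}$ maps to $y_i$. So $y_0$ is divisible by $d^i$ for every $i$, and must be zero. Since $x$ is the image of $y_0$, it is zero too.
\end{proof}

We obtain the domains as follows. Let $C_0$ be an embedded circle in a closed manifold $P$ of dimension at least $4$, and let $T_0$ be a closed tubular neighborhood of it. Given $T_i$, general position provides an embedded circle $C_{i+1}$ in its interior representing $d$ times a generator of $\pi_1(T_i)\cong\Z$. Let $T_{i+1}\subset T_i$ be a closed tubular neighborhood of $C_{i+1}$. We call $(C_i,T_i)$ a \term{$d$-adic tower} on $C_0$.

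\begin{lemma}\label{isotopy}
If the class of $C_0$ in $\pi_1(P)$ has order dividing $d-1$, then $P\setminus C_i$ is diffeomorphic to $P\setminus C_0$ for all $i$.
\end{lemma}
\begin{proof}
The circle $C_i$ represents $[C_0]^{d^i}=[C_0]$. Homotopic embedded circles in a closed manifold of dimension at least $4$ are ambient isotopic.
\end{proof}

\subsection{Even codimension}

\begin{proposition}\label{even}
Let $k$ be even with $2\le k<n-\alpha(n)$. There is an open subset of a product of real projective spaces which has dimension $n$, is compactly immersible in codimension $k$, and does not immerse in $\R^{n+k}$.
\end{proposition}
\begin{proof}
Let $q\coloneqq n-k-1$. Since $\alpha(n)\le q\le n$, we can write $n$ as a sum of exactly $q$ powers of $2$, by repeatedly halving terms of its binary expansion. Thus
\begin{equation}
    n=\sum_{j=1}^q2^{t_j},\qquad k+1=\sum_{j=1}^q(2^{t_j}-1),\qquad t_j\ge0.
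\end{equation}
We may assume $t_1\ge2$. Indeed, if all $t_j\le1$, then $k+1\ge3$ of them equal $1$, and we can replace $2+2+2$ by $4+1+1$.

Let $P_j\coloneqq\RP^{2^{t_j}}$ and $N\coloneqq P_1\times\dotsb\times P_q$. Choose a projective line $L_j\subset P_j$, and a $3$-adic tower $(C_i,T_i)$ on $C_0=L_1$. For $j\ge2$, let $B_j$ be a closed tubular neighborhood of $L_j$; when $t_j=0$, this is all of $P_j$. Define
\begin{equation}
    A_i\coloneqq T_i\times B_2\times\dotsb\times B_q,\qquad M\coloneqq N\setminus\bigcap_iA_i.
\end{equation}

We first show that $M$ is compactly immersible. The stable normal bundle of $P_j$ is represented by a vector bundle $E_j$ of rank $2^{t_j}-1$. This is Whitney's theorem if $t_j\ge1$, and is clear for $\RP^1$. If $t_j\ge1$, then $P_j\setminus L_j$ is homotopy equivalent to $\RP^{2^{t_j}-2}$, whose dimension is less than the rank of $E_j$. So $E_j$ has a section of unit length over $P_j\setminus L_j$. Multiplying by the distance to $L_j$, we get a continuous section $\sigma_j$ of $E_j$ whose zero locus is $L_j$. If $t_j=0$, the zero section has this property. By Lemma~\ref{isotopy}, the same argument gives a section $\sigma_{1,i}$ of $E_1$ whose zero locus is $C_i$.

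The bundle $E_1\times\dotsb\times E_q\to N$ has rank $k+1$ and represents $\nu_N$. Its section $(\sigma_{1,i},\sigma_2,\dotsc,\sigma_q)$ vanishes only on the torus $C_i\times L_2\times\dotsb\times L_q$, which lies in $A_i$. Taking the orthogonal complement of this section gives a rank-$k$ lift of $\nu_N$ over $N\setminus A_i$. Thus $N\setminus A_i$ immerses in $\R^{n+k}$, and every compact subset of $M$ lies in one of these open sets.

On the other hand, $w_{k+1}(\nu_N)\ne0$ by~\eqref{normal_RP}. By Example~\ref{Wclass}, $W_{k+1}(\nu_N)$ is a nonzero element of $H^{n-q}(N;\Z_w)$. Each $A_i$ is homotopy equivalent to a $q$-torus, and the inclusions have degree $\pm3$. So Lemma~\ref{solenoid} shows that $W_{k+1}(\nu_M)\ne0$. Hence $\nu_M$ has no rank-$k$ lift.
\end{proof}

\begin{example}
For $n=4$ and $k=2$, we have $q=1$ and $N=\RP^4$, and we recover the manifold~\eqref{first_example}.
\end{example}

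\subsection{Odd codimension}
In odd codimension, we use a Pontrjagin class in place of $W_{k+1}$.

\begin{proposition}\label{odd}
Let $k\ge1$ be odd and $n\ge2k+3$. There is an $n$-manifold which is compactly immersible in codimension $1$ and does not immerse in $\R^{n+k}$.
\end{proposition}
\begin{proof}
Write $k=2j-1$. A vector bundle $E$ of rank $k$ has $p_j(E)=\pm c_{2j}(E\otimes\mathbb C)=0$. So it suffices to construct an $n$-manifold $M$ with $p_j(\nu_M)\ne0$, each of whose compact subsets has a stably parallelizable neighborhood. Both properties survive taking the product with $\R$, so we may assume $n=2k+3=4j+1$.

By Milnor-Kervaire~\cite{MK60}, there is a closed, connected, oriented $4j$-manifold $X$ which is stably parallelizable away from a disk $D$, and for which $c\coloneqq\langle p_j(\nu_X),[X]\rangle$ is nonzero. After framed surgery on circles away from $D$, we may assume that $X$ is simply connected. Choose a prime $\ell$ not dividing $c$.

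Let $V\coloneqq(X\setminus\operatorname{int}D)\times S^1$, with the product stable framing. Perform surgery on a circle in the interior of $V$ representing $\ell\in\pi_1(V)\cong\Z$. We can do this so that the result $V'$ has a stable framing agreeing with that of $V$ near the boundary~\cite[\S\S 5--6]{KM63}. Let
\begin{equation}
    N\coloneqq V'\cup_\partial(D\times S^1),\qquad C_0\coloneqq\{0\}\times S^1\subset D\times S^1.
\end{equation}
Then $N$ is a closed oriented manifold, $\pi_1(N)\cong\Z/\ell$ is generated by $C_0$, and $N\setminus C_0$ is stably parallelizable.

The framing of $V'$ refines $p_j(\nu_N)$ to a class in $H^{4j}(N,V';\Z)\cong H^{4j}(D\times S^1,\partial D\times S^1;\Z)$. This relative class depends only on the framing along $\partial D\times S^1$. It is therefore the same as for $X\times S^1$, namely $c$ times the Thom class of $C_0$. So $p_j(\nu_N)$ is Poincar\'e dual to $\pm c[C_0]\in H_1(N;\Z)\cong\Z/\ell$, and is nonzero.

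Choose an $(\ell+1)$-adic tower $(C_i,T_i)$ on $C_0$, and let $M\coloneqq N\setminus\bigcap_iT_i$. Every compact subset of $M$ lies in some $N\setminus T_i\subset N\setminus C_i$, which is stably parallelizable by Lemma~\ref{isotopy}. By Lemma~\ref{solenoid} with $q=1$, we have $p_j(\nu_M)\ne0$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{classification}
Fix $n\ge 2$ and $k\ge 1$. The following are equivalent.
\begin{enumerate}
    \item Every $n$-manifold which is compactly immersible in codimension $k$ immerses in $\R^{n+k}$.
    \item Either $k$ is odd and $n\le 2k+2$, or $k$ is even and $k\ge n-\alpha(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). We may treat components separately, and for a closed component there is nothing to prove. For a noncompact component, apply Theorem~\ref{criterion}(1) if $k$ is odd, and Theorem~\ref{main} if $k$ is even. If (2) fails, then Proposition~\ref{even} or Proposition~\ref{odd} provides a counterexample to (1).
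\end{proof}

\begin{remark}
The counterexamples may be taken to be connected, since a manifold which does not immerse has a component which does not. Also, Proposition~\ref{even} produces examples with $n\le 2k$, for instance whenever $n=2^t\ge4$ and $k=n-2$. So the condition on Euler classes in Theorem~\ref{criterion}(2) cannot be dropped.
\end{remark}

\section{\texorpdfstring{Spin\textsuperscript{$h$}}{Spin-h} structures on noncompact manifolds}\label{application}

\begin{definition}[{Albanese-Milivojevi\'c~\cite{AM21}}]
A \term{spin\textsuperscript{$r$} structure} on an oriented manifold $M$ consists of an oriented vector bundle $E\to M$ of rank $r$ and a spin structure on $TM\oplus E$. For $r=3$, this is called a \term{\spinh{} structure}.
\end{definition}

With Theorem~\ref{main} in hand, the argument that Albanese-Milivojevi\'c gave for compact manifolds applies in general.

\begin{corollary}\label{spinr_cor}
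For $n\ge2$, every orientable $n$-manifold admits a spin\textsuperscript{$r$} structure with $r=n-\alpha(n)$.
\end{corollary}
\begin{proof}
Let $E$ be the normal bundle of an immersion in $\R^{2n-\alpha(n)}$. It is orientable, and $TM\oplus E$ is trivial.
\end{proof}

\begin{corollary}\label{spinh_cor}
Every orientable manifold of dimension at most $7$, compact or not, admits a \spinh{} structure.
\end{corollary}
\begin{proof}
Manifolds of dimension $0$ and $1$ are parallelizable. For $2\le n\le7$ we have $n-\alpha(n)\le4$. So after adding a trivial summand, Corollary~\ref{spinr_cor} gives an oriented rank-$4$ bundle $E\to M$ with $w_2(E)=w_2(TM)$. The bundle $\Lambda^2_+E$ of self-dual $2$-forms is oriented, has rank $3$, and satisfies $w_2(\Lambda^2_+E)=w_2(E)$. Therefore $TM\oplus\Lambda^2_+E$ is spin.
\end{proof}

The dimension bound cannot be raised, as there are closed orientable $8$-manifolds with no \spinh{} structure~\cite{AM21}.

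\end{document}
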